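\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{as}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Monotone drifts and Girsanov densities]{Ornstein--Uhlenbeck processes with monotone drifts: equivalence of laws and optimal integrability of Girsanov densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Ornstein--Uhlenbeck process, maximal monotone drift, Girsanov theorem, Gaussian isoperimetry, singular laws.}
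\subjclass{Primary 60H15; Secondary 60H10, 60G30, 47H05.}

\begin{abstract}
We add a time-dependent maximal monotone drift to an Ornstein--Uhlenbeck process in a Hilbert space. For the two laws to be equivalent, the drift must be square integrable along almost every Ornstein--Uhlenbeck path. We prove that this condition is also sufficient, and gives a unique strong solution, in three cases: in finite dimensions, for drifts with a square integrable bound on a single ball, and for reaction-diffusion equations. We show that it is not sufficient in general, even for autonomous drifts. For drifts bounded on balls, the class studied by Gordina, R\"ockner and Teplyaev, we prove uniform integrability of the Girsanov densities over bounded sets of initial points. For superlinear growth we find their optimal integrability. In particular, for growth of degree $m\ge1$ the optimal weight is $\exp(c(\log\rho)^{\delta})$ with $\delta=\min\{m/(2m-1),\,2/(m+1)\}$.
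\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $H$ be a real separable Hilbert space and let $W$ be a cylindrical Wiener process in $H$. This paper concerns the equation
\begin{equation}\label{e.main}
dX_t\in\big(AX_t+F(t,X_t)\big)\,dt+\sigma\,dW_t,\qquad X_0=x\in H,\quad 0\le t\le T.
\end{equation}
Here $A$ generates a contraction semigroup, $\sigma$ is invertible, and $F(t,\cdot)$ is $m$-dissipative, that is, $-F(t,\cdot)$ is maximal monotone. For $F=0$ the solution is the Ornstein--Uhlenbeck process $U^x$. We ask when the law of $X$ is equivalent to that of $U^x$, and how integrable the density $\rho^x$ is.

Gordina, R\"ockner and Teplyaev \cite{GRT} studied drifts that are bounded on every ball, uniformly in time. They constructed \emph{pseudo-weak solutions} as limit points of Yosida approximations and proved that their laws are absolutely continuous. They also showed that $\EE\rho^x\Psi(\rho^x)<\infty$ for some unbounded $\Psi$. For polynomial growth they obtained $\Psi(y)=\exp((\log(1+y))^{\delta_0})$ with an unspecified small $\delta_0$. They left open uniqueness, uniform integrability of $\rho^x$ for $x$ in a ball, and the optimal form of $\Psi$. Their hypotheses turn out to force $F$ to be defined everywhere (Remark~\ref{r.GRT}), which excludes, for instance, a cubic reaction term on $L^2(0,1)$.

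The natural candidate for an optimal hypothesis is the finite energy condition
\begin{equation}\label{e.FE}
\int_0^T|F_0(t,U^x_t)|^2\,dt<\infty\qquad\text{almost surely},
\end{equation}
where $F_0$ is the minimal section of $F$. It is what one needs to write down the Girsanov exponential, and it is necessary for equivalence. Theorem~\ref{t.equiv} shows that it is sufficient, with no moment assumption, for three classes of drifts. One of them contains the class of \cite{GRT}, and another contains monotone reaction terms of arbitrary growth. Theorem~\ref{t.dens} gives the uniform integrability expected in \cite{GRT}, with an explicit $\Psi$ which is optimal up to a power when the growth is superlinear. Theorem~\ref{t.counter} shows that \eqref{e.FE} is not sufficient for general $m$-dissipative drifts, even if $F$ is autonomous, $A$ is self-adjoint and $\sigma=I$.

Let us place these results among earlier ones. Equivalence is classical for drifts of linear growth; see \cite[Chapter~10]{DZ} and the discussion in \cite{DFPR}, where drifts bounded on balls are also treated. Girsanov transforms in Banach spaces are studied in \cite{GG}. Singular autonomous drifts are treated in \cite{DR} through an infinitesimally invariant measure, and symmetric diffusions in \cite{ARZ} through Dirichlet forms. Well-posedness for monotone reaction terms with a bounded stochastic convolution is proved in \cite{Ma}, for noise that may be degenerate.

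We use several known ideas. Equivalence follows once the drift is square integrable along both $U^x$ and $X$ \cite[Chapter~7]{LS}, so the problem is to pass from $U^x$ to $X$. Bounding a monotone map by testing it against a ball goes back to Rockafellar and Brezis \cite{Ro,Br}, and was used for stochastic equations by C\'epa \cite{Ce}. Comparison arguments were combined with Girsanov's theorem in \cite{GP}. Deriving tail bounds from Borell's inequality \cite{Bo} and a pathwise estimate is the method of the generalized Fernique theorem \cite{FO}.

Our main observation is that $X$ can be trapped between adapted Cameron--Martin shifts of $U^x$, along which \eqref{e.FE} holds automatically. This is carried out in Section~\ref{s.energy}. In Section~\ref{s.dens} we estimate the densities, using the fact that a large monotone drift must dissipate energy. Section~\ref{s.counter} constructs drifts which pass a displacement on to higher and higher modes, and so produce laws with a singular part.

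\section{Setting and main results}

\subsection{Setting and assumptions}
We fix $T>0$ and write $\ip\cdot\cdot$ and $|\cdot|$ for the inner product and norm of $H$. Filtrations satisfy the usual conditions. The next three assumptions are in force throughout.

\begin{as}\label{A1}
The operator $(A,D_A)$ generates a $C_0$-semigroup of contractions on $H$.
\end{as}

\begin{as}\label{A2}
The operator $\sigma$ is bounded and has a bounded inverse. For some $\varepsilon>0$ we have $\int_0^Tt^{-\varepsilon}\|e^{tA}\sigma\|_{HS}^2\,dt<\infty$.
\end{as}

Then $U^x_t:=e^{tA}x+\int_0^te^{(t-s)A}\sigma\,dW_s$ has continuous paths \cite[Chapter~5]{DZ}. We denote its law by $\QQ_x$, and often write $U$ for $U^x$. For $h\in L^1(0,T;H)$ put
\[
(Kh)_t:=\int_0^te^{(t-s)A}h_s\,ds.
\]

\begin{as}\label{A3}
For each $t$ the multivalued map $F(t,\cdot)$ is $m$-dissipative: $\ip{u-u'}{y-y'}\le0$ whenever $u\in F(t,y)$ and $u'\in F(t,y')$, and $I-\alpha F(t,\cdot)$ is onto for $\alpha>0$. Its domain may depend on $t$. The maps $t\mapsto(I-\alpha F(t,\cdot))^{-1}y$ are Borel.
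\end{as}

Let $F_0(t,y)$ be the element of least norm in $F(t,y)$, and set $|F_0(t,y)|=\infty$ if this set is empty. The Yosida approximations $F_\alpha:=\alpha^{-1}((I-\alpha F)^{-1}-I)$ are dissipative and $\alpha^{-1}$-Lipschitz in $y$. They converge to $F_0$ on the domain of $F$, and
\begin{equation}\label{e.Yos}
F_\alpha(t,y)\in F\big(t,y+\alpha F_\alpha(t,y)\big),\qquad |F_\alpha(t,y)|\uparrow|F_0(t,y)|\quad\text{as }\alpha\downarrow0;
\end{equation}
see \cite[Proposition~2.6]{Br}. In particular, $|F_0|$ is jointly Borel and lower semicontinuous in $y$.

For a continuous non-decreasing $a:[0,\infty)\to[1,\infty)$, let $\cF_a$ be the class of drifts satisfying Assumption~\ref{A3} and $|F_0(t,y)|\le a(|y|)$ for all $t$ and all $y\in H$.

\begin{rem}\label{r.GRT}
In \cite{GRT} the domain $D_F$ does not depend on $t$, it contains $U^x_t$ for almost all $(t,\omega)$ when $x\in D_F$, and $F_0$ is bounded on bounded subsets of $D_F$, uniformly in $t$. The law of $U^x_t$ is a nondegenerate Gaussian measure for $t>0$, so $D_F$ is dense. By lower semicontinuity, $|F_0|$ is then bounded on every ball of $H$. Hence $D_F=H$, and $F\in\cF_a$ for some $a$.
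\end{rem}

\subsection{Solutions and their laws}

\begin{df}\label{d.sol}
For fixed $\omega$, a \emph{pathwise solution} on $[0,\tau]$ is a pair $(X,f)$ with $f\in L^1(0,\tau;H)$, $X=U^x+Kf$, and $f_t\in F(t,X_t)$ for almost every $t$. An adapted process $X$ is a \emph{solution} to \eqref{e.main} if there is a progressive process $f$ such that $(X,f)$ is almost surely a pathwise solution on $[0,T]$. It is \emph{strong} if it is adapted to the completed filtration of $W$.
\end{df}

Suppose \eqref{e.FE} holds. Then $F_\alpha(\cdot,0)\in L^2(0,T;H)$, because $|F_\alpha(t,0)|\le|F_0(t,U_t)|+|U_t|/\alpha$. So the Lipschitz equation
\[
X^\alpha=U^x+Ku^\alpha,\qquad u^\alpha_t:=F_\alpha(t,X^\alpha_t),
\]
has a unique strong solution. A \emph{pseudo-weak solution} in the sense of \cite{GRT} is a process $X$ such that $\psi(X^{\alpha})\to\psi(X)$ weakly in $L^2([0,T]\times\Omega;H)$ along a sequence $\alpha\to0$. Here $\psi$ is a continuous injective radial map, usually $\psi(y)=y/(1+|y|)$. Such an $X$ agrees almost everywhere with $\lim_{\alpha\to0}X^\alpha$ on the set where this limit exists.

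Under \eqref{e.FE} we can also define
\begin{equation}\label{e.rho}
\rho^x:=\exp\Big(\int_0^T\ip{\sigma^{-1}F_0(t,U^x_t)}{dW_t}-\frac12\int_0^T|\sigma^{-1}F_0(t,U^x_t)|^2dt\Big).
\end{equation}
Since $\sigma$ is invertible, $W$ and $U^x$ generate the same completed filtration. We therefore regard $\rho^x$ also as a function on path space, defined $\QQ_x$-almost everywhere.

\begin{thm}[Equivalence of laws]\label{t.equiv}
Suppose that one of the following holds.
\begin{enumerate}
\item[(a)] $\dim H<\infty$.
\item[(b)] There are $y_0\in H$, $r>0$ and $b\in L^2(0,T)$ such that $|F_0(t,y)|\le b(t)$ whenever $|y-y_0|\le r$.
\item[(c)] $H=L^2(\mathcal O,\mu)$, the operators $e^{tA}$ preserve positivity, and
\[
F(t,y)=\{u\in H:\ u(\xi)\in\phi(t,\xi,y(\xi))\text{ for $\mu$-a.e. }\xi\},
\]
where each $\phi(t,\xi,\cdot)$ is an $m$-dissipative graph in $\R$.
\end{enumerate}
Then, for every $x\in H$, Equation \eqref{e.main} has a solution whose law is equivalent to $\QQ_x$ if and only if \eqref{e.FE} holds. In that case the solution is strong and pathwise unique, its drift is $f_t=F_0(t,X_t)$, and its law is $\rho^x\QQ_x$. The laws of $X^\alpha$ converge to $\rho^x\QQ_x$ in total variation, and almost surely
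\begin{equation}\label{e.rate}
\sup_{t\le T}|X^\alpha_t-X_t|^2\le\frac\alpha2\int_0^T|F_0(t,X_t)|^2dt<\infty.
\end{equation}
In particular, $X$ is the only pseudo-weak solution.
\end{thm}

Drifts in $\cF_a$ satisfy (b), and they satisfy \eqref{e.FE} for every $x$. To describe their densities, set
\begin{equation}\label{e.Ea}
\cE_a(R):=\max_{1\le r\le R}\frac{R^2}{r^2}\,a(r)\min\{a(r),R\},\qquad R\ge1.
\end{equation}
This function is continuous and satisfies
\begin{equation}\label{e.scale}
\cE_a(R)\ge R^2,\qquad \cE_a(\lambda R)\ge\lambda^2\cE_a(R)\quad\text{for }\lambda\ge1.
\end{equation}
Extend its inverse by the value $1$ to the left of $\cE_a(1)$, and put
\[
\Psi_a(y):=\exp\big([\cE_a^{-1}(\log y)]^2\big).
\]

\begin{thm}[Optimal integrability]\label{t.dens}\
\begin{enumerate}
\item[(i)] There is $C=C(A,\sigma,T,a)\ge1$ such that for all $F\in\cF_a$ and $x\in H$,
\begin{equation}\label{e.tail}
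\PP\big(\log\rho^x(X)>\cE_a(CR)\big)\le2e^{-R^2},\qquad R\ge1+|x|.
\end{equation}
With $c=1/(2C^2)$ we have
\begin{equation}\label{e.UI}
\int\rho^x\,\Psi_a(\rho^x)^{c}\,d\QQ_x\le 2+e^{(1+|x|)^2/2}.
\end{equation}
So the densities are uniformly integrable as $F$ ranges over $\cF_a$ and $x$ over a ball.
\item[(ii)] Suppose $a(r)/r$ is non-decreasing on $[1,\infty)$. Take $H=\R^2$, $A=-I$, $\sigma=I$, $T=2$ and $x=0$. There is an absolute constant $C'$ such that for every large $R$ some $F\in\cF_a$ satisfies
\[
\PP\big(\log\rho^0(X)>\cE_a(R)\big)\ge e^{-C'R^2}.
\]
Hence every non-decreasing $\Psi\ge0$ with $\sup_{F\in\cF_a}\int\rho^0\Psi(\rho^0)\,d\QQ_0<\infty$ satisfies $\Psi(y)=O(\Psi_a(y)^{C'})$ as $y\to\infty$.
\end{enumerate}
\end{thm}

\begin{cor}[Polynomial growth]\label{c.poly}
Let $a(r)=k\max\{1,r\}^m$ with $k,m\ge1$, and put
\[
\delta(m):=\begin{cases}m/(2m-1),&1\le m\le2,\\ 2/(m+1),&m\ge2.\end{cases}
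\]
For some $c>0$ the integrals $\int\rho^x\exp\big(c(\log^+\rho^x)^{\delta(m)}\big)d\QQ_x$ are bounded uniformly over $F\in\cF_a$ and $x$ in any given ball. This fails for every larger exponent, already in $\R^2$.
\end{cor}

Our last theorem shows that the alternatives (a)--(c) cannot simply be dropped from Theorem~\ref{t.equiv}, and that the exponent $2$ in (b) is sharp.

\begin{thm}[Laws with a singular part]\label{t.counter}
Let $\kappa\in(0,1)$, $H=\ell^2$, $\sigma=I$, $T=1$ and $x=0$. There are a self-adjoint $A\le-I$ and a drift $F$, satisfying Assumptions~\ref{A1}--\ref{A3} and \eqref{e.FE}, with the following properties. We have $\EE\rho^0\le\kappa$, and there is a $\QQ_0$-null Borel set $\mathcal N\subset L^2(0,1;H)$ such that $\PP(X\in\mathcal N)\ge1-\kappa$ for every solution and every pseudo-weak solution $X$. Moreover, we can require either one of the following.
\begin{enumerate}
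\item[(i)] Each $-F(t,\cdot)$ is the Lipschitz gradient of a convex function on $H$, and $\sup_y|F(\cdot,y)|$ belongs to $L^p(0,1)$ for all $p<2$. The integral in \eqref{e.FE} has moments of all orders, and \eqref{e.main} has a unique strong solution.
\item[(ii)] $F$ does not depend on $t$, and $\sup_{t\le1}|F_0(U^0_t)|<\infty$ almost surely.
\end{enumerate}
\end{thm}

In (ii) we do not claim that a solution exists on all of $[0,1]$. Pseudo-weak solutions do exist, by \eqref{e.g} below and the compactness result of \cite[Section~3.1]{GRT}.

The three theorems are proved in Sections~\ref{s.energy}, \ref{s.dens} and~\ref{s.counter} respectively.

\section{Preliminaries: Yosida approximations and Girsanov transforms}

The lemmas in this section are versions of standard facts.

\subsection{Pathwise properties of Yosida approximations}

\begin{lem}\label{l.en}
Let $z_t=e^{tA}z_0+(Kh)_t$ with $h\in L^1(0,T;H)$, and let $s\le t$. Then
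\[
|z_t|^2\le|z_s|^2+2\int_s^t\ip{h}{z}.
\]
If $\ip hz\le m|z|$ with $0\le m\in L^1$, then $|z_t|\le|z_s|+\int_s^tm$. If $H=L^2(\mathcal O,\mu)$ and $e^{tA}$ preserves positivity, the first inequality also holds with $z^+$ in place of $z$.
\end{lem}

\begin{proof}
For $y\in D_A$ we have $\ip{Ay}y\le0$. In the positive case also $\ip{Ay}{y^+}\le0$, because $\ip{e^{tA}y}{y^+}\le\ip{e^{tA}y^+}{y^+}\le\ip y{y^+}$. This gives the quadratic inequalities when $z_0\in D_A$ and $h$ is $C^1$, since $z$ is then a classical solution. The general case follows by approximation. For the linear bound, differentiate $(\epsilon+|z_s|^2+2\int_s^tm|z|)^{1/2}$ in $t$ and let $\epsilon\downarrow0$.
\end{proof}

Assume \eqref{e.FE}. Dissipativity gives $\ip{u^\alpha}{X^\alpha-U}\le|F_0(t,U)|\,|X^\alpha-U|$. Hence
\begin{equation}\label{e.g}
|X^\alpha_t-U_t|\le g_t:=\int_0^t|F_0(s,U_s)|\,ds.
\end{equation}

\begin{lem}\label{l.path}
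Fix $\tau\le T$ and an $\omega$ for which the integral in \eqref{e.FE} is finite.
\begin{enumerate}
\item[(i)] There is at most one pathwise solution $(X,f)$ on $[0,\tau]$. If $f\in L^2$, then $|X^\alpha_t-X_t|^2\le\frac\alpha2\int_0^t|f|^2$ for $t\le\tau$.
\item[(ii)] If $\limsup_{\alpha\to0}\int_0^\tau|u^\alpha|^2<\infty$, then a pathwise solution exists, and $u^\alpha\to f$ weakly in $L^2(0,\tau;H)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Uniqueness of $X$ follows from dissipativity and Lemma~\ref{l.en}. The drift $f$ is determined by $X$, since
\begin{equation}\label{e.weak}
\int_0^t\ip fe=\ip{(Kf)_t}e-\int_0^t\ip{Kf}{A^*e},\qquad e\in D_{A^*}.
\end{equation}
By \eqref{e.Yos}, $\ip{u^\alpha-f}{X^\alpha-X}\le-\alpha\ip{u^\alpha-f}{u^\alpha}\le\alpha|f|^2/4$. Now apply Lemma~\ref{l.en}.

(ii) In the same way, $\ip{u^\alpha-u^\beta}{X^\alpha-X^\beta}\le(\alpha+\beta)|u^\alpha||u^\beta|$. So $X^\alpha$ converges uniformly on $[0,\tau]$ to some $X$. Every weak limit point $f$ of $u^\alpha$ satisfies $X=U+Kf$, so it is unique by \eqref{e.weak}. The operator induced by $F$ on $L^2(0,\tau;H)$ is $m$-dissipative, because the pointwise resolvents preserve this space. Its graph is therefore sequentially strongly-weakly closed. The graph contains $(X^\alpha+\alpha u^\alpha,u^\alpha)$, hence also $(X,f)$.
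\end{proof}

\subsection{Localized Girsanov transforms}

\begin{lem}\label{l.Gir}
Let $h$ be progressive with $\int_0^T|h|^2<\infty$ almost surely, and let $X=U+Kh$.
\begin{enumerate}
\item[(i)] The law of $X$ is absolutely continuous with respect to $\QQ_x$.
\item[(ii)] Suppose $h_t=B(t,X_t)$, where $B$ is Borel and $\int_0^T|B(t,U_t)|^2dt<\infty$ almost surely. Define $\rho_B$ by \eqref{e.rho} with $B$ in place of $F_0$. Then $X$ has law $\rho_B\QQ_x$, and
\begin{equation}\label{e.log}
\log\rho_B(X)=M_T+\tfrac12\langle M\rangle_T,\qquad M_t:=\int_0^t\ip{\sigma^{-1}h}{dW}.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Let $h^n$ equal $h$ until $\int_0^t|h|^2$ reaches $n$, and zero afterwards. By the theorems of Novikov and Girsanov, $W+\int_0^\cdot\sigma^{-1}h^n$ is a cylindrical Wiener process under an equivalent measure $\PP_n$. Under $\PP_n$ the process $Y^n=U+Kh^n$ has law $\QQ_x$. It equals $X$ on $\{\int_0^T|h|^2<n\}$, which proves (i).

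For (ii), let $G_n=\{w:\int_0^T|B(t,w_t)|^2dt<n\}$. The events $\{X\in G_n\}$ and $\{Y^n\in G_n\}$ coincide. On them $d\PP/d\PP_n=\exp(M_T+\frac12\langle M\rangle_T)=\rho_B(Y^n)$. Thus the law of $X$ and $\rho_B\QQ_x$ agree on $G_n$. Let $n\to\infty$.
\end{proof}

Under \eqref{e.FE} the law of $X^\alpha$ is therefore $\rho_{F_\alpha}\QQ_x$. By dominated convergence, $F_\alpha(\cdot,U)\to F_0(\cdot,U)$ in $L^2(0,T;H)$ almost surely. Hence
\begin{equation}\label{e.conv}
\rho_{F_\alpha}\to\rho^x\quad\text{in $\QQ_x$-probability}.
\end{equation}

\begin{lem}\label{l.single}
If the law of a solution $X$ is absolutely continuous with respect to $\QQ_x$, then $f_t=F_0(t,X_t)$ for almost all $(t,\omega)$.
\end{lem}

\begin{proof}
The graph of $F$ is Borel, since $u\in F(t,y)$ if and only if $u=F_1(t,y-u)$. So the sets considered below are analytic, hence measurable. Fix $t>0$. The law of $U_t$ is a product of nondegenerate Gaussian measures along an orthonormal basis $(e_i)$. On any line parallel to $e_i$, the intervals $\ip{F(t,y)}{e_i}$ are monotonically ordered. Only countably many of them can have more than one point. By Fubini's theorem, $F(t,U_t)$ has at most one element for almost all $(t,\omega)$. The same then holds for $F(t,X_t)$.
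\end{proof}

\section{Almost sure energy estimates of solutions}\label{s.energy}

In the first three subsections we assume \eqref{e.FE} and prove, in each of the cases (a)--(c), that
\begin{equation}\label{e.key}
\limsup_{\alpha\to0}\int_0^T|u^\alpha_t|^2dt<\infty\qquad\text{almost surely}.
\end{equation}
By Lemma~\ref{l.Gir}(i), for every progressive $h$ with paths in $L^2(0,T;H)$,
\begin{equation}\label{e.shift}
F_0(\cdot,U+Kh)\in L^2(0,T;H)\qquad\text{almost surely}.
\end{equation}
This applies to the shifts $g_tv$ and $tv$ with $v\in D_A$, which correspond to $h=g'v-gAv$ and to $h^v_t:=v-tAv$.

\subsection{Finite dimensions}
Put $Z=X^\alpha-U$, so that $|Z|\le g$. For $v\in D_A$, dissipativity of $F_\alpha$ gives
\[
\ip{u^\alpha}{Z-gv}\le|F_0(t,U+gv)|\,(1+|v|)\,g.
\]
Where $g_t>0$ we divide by $g_t$ and obtain
\begin{equation}\label{e.dir}
-\ip{u^\alpha_t}v\le|u^\alpha_t|+(1+|v|)\,|F_0(t,U_t+g_tv)|.
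\end{equation}
Where $g_t=0$ we have $X^\alpha_t=U_t$, so $|u^\alpha_t|\le|F_0(t,U_t)|$. So far the dimension was arbitrary.

Let $H=\R^d$. One of the $2d$ vectors $v=\pm2\sqrt d\,e_i$ satisfies $-\ip{u^\alpha_t}v\ge2|u^\alpha_t|$. Hence
\[
|u^\alpha_t|\le(1+2\sqrt d)\max_{i,\pm}\big|F_0(t,U_t\pm2\sqrt d\,g_te_i)\big|.
\]
Together with \eqref{e.shift}, this proves \eqref{e.key} in case (a).

\subsection{Drifts bounded on one ball}
Assume (b). Let $\mathcal V\subset D_A$ be countable and dense in $H$, and put $Y^v_t=U_t+tv$. Fix an $\omega$ for which $F_0$ is square integrable along $U$, along $U+gv$ and along $Y^v$ for all $v\in\mathcal V$. Almost every $\omega$ has this property. By \eqref{e.g}, the number $N:=r+\sup_{\alpha,t}|X^\alpha_t-y_0|$ is finite. Testing dissipativity against the point $y_0-ru^\alpha/|u^\alpha|$ gives
\begin{equation}\label{e.ball}
\ip{u^\alpha}{X^\alpha-y_0}+r|u^\alpha|\le Nb.
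\end{equation}

\emph{Step 1: short times.} Choose $v\in\mathcal V$ with $|v-\frac4r(x-y_0)|\le1$. By \eqref{e.g} there is $t_0>0$ such that $|v-\frac4r(X^\alpha_t-y_0)|\le2$ for all $t\le t_0$ and all $\alpha$. Adding $4/r$ times \eqref{e.ball} to \eqref{e.dir}, we get
\[
|u^\alpha_t|\le\frac{4N}rb(t)+(1+|v|)|F_0(t,U_t+g_tv)|,\qquad t\le t_0.
\]
This bound also holds where $g_t=0$. Therefore
\[
t_*:=\sup\Big\{t\le T:\ \limsup_{\alpha\to0}\int_0^t|u^\alpha|^2<\infty\Big\}>0.
\]
Lemma~\ref{l.path} gives a pair $(X,f)$ on $[0,t_*)$ which is a pathwise solution on every $[0,t]$ with $t<t_*$. Moreover, $X^\alpha\to X$ on $[0,t_*)$.

\emph{Step 2: $X$ has a limit at $t_*$.} The points $Y^v_{t_*}$ are dense in $H$. Choose $v\in\mathcal V$ and $s<t_*$ with $|Y^v-y_0|\le r/2$ on $[s,t_*]$. On this interval $|X^\alpha-Y^v|\le N$, and \eqref{e.ball} gives $\ip{u^\alpha}{X^\alpha-Y^v}\le Nb-\frac r2|u^\alpha|$. Lemma~\ref{l.en}, applied to $X^\alpha-Y^v=K(u^\alpha-h^v)$, yields
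\[
r\int_s^{t_*}|u^\alpha|\le N^2+2N\int_s^{t_*}(b+|h^v|).
\]
By weak lower semicontinuity, $f\in L^1(0,t_*;H)$. So $y_*:=\lim_{t\uparrow t_*}X_t$ exists.

\emph{Step 3: continuation.} Choose $v,w\in\mathcal V$ such that
\begin{equation}\label{e.near}
|Y^v_t-y_*|<r/32,\qquad|Y^w_t-(2y_*-y_0)|<r/4
\end{equation}
at $t=t_*$. Take an interval $I=[s,s']\subset[0,T]$ with $s<t_*\le s'$, where $s'>t_*$ unless $t_*=T$. Make it so short that \eqref{e.near} holds on $I$, $|X_s-y_*|<r/32$, and $\int_I(|F_0(t,Y^v)|+|h^v|)<r/32$. By dissipativity and Lemma~\ref{l.en},
\[
|X^\alpha_t-Y^v_t|\le|X^\alpha_s-Y^v_s|+r/32,\qquad t\in I.
\]
For small $\alpha$ it follows that $|X^\alpha-y_*|\le r/8$ on $I$. Hence $|2X^\alpha-y_0-Y^w|\le r/2$ and $|X^\alpha-Y^w|\le N$ on $I$. Dissipativity gives $\ip{u^\alpha}{X^\alpha-Y^w}\le N|F_0(t,Y^w)|$. Adding this to \eqref{e.ball}, we find
\[
\frac r2|u^\alpha|\le N\big(b+|F_0(t,Y^w)|\big)\quad\text{on }I.
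\]
The right side is square integrable. So $t_*=T$, and \eqref{e.key} holds in case (b).

\subsection{Reaction-diffusion equations}
Assume (c). Then $F_\alpha(t,y)(\xi)=\phi_\alpha(t,\xi,y(\xi))$, where the scalar Yosida approximation $\phi_\alpha$ is non-increasing in its last argument. For $y$ in the domain of $F(t,\cdot)$ we have $|F_\alpha(t,y)(\xi)|\le|F_0(t,y)(\xi)|$ for almost every $\xi$.

Put $h_t(\xi)=|F_0(t,U_t)(\xi)|$, so that $Kh\ge0$. Consider $z=X^\alpha-U-Kh=K(u^\alpha-h)$. Where $z_t(\xi)>0$ we have $X^\alpha_t(\xi)>U_t(\xi)$, and so $u^\alpha_t(\xi)\le F_\alpha(t,U_t)(\xi)\le h_t(\xi)$. Thus $\ip{u^\alpha-h}{z^+}\le0$, and Lemma~\ref{l.en} gives $z^+=0$. With the symmetric argument we obtain
\[
U-Kh\le X^\alpha\le U+Kh.
\]
Monotonicity of $\phi_\alpha$ now gives $|u^\alpha|\le|F_0(t,U-Kh)|+|F_0(t,U+Kh)|$. By \eqref{e.shift}, this proves \eqref{e.key} in case (c).

\subsection{Proof of Theorem~\ref{t.equiv}}
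Assume \eqref{e.FE}. By \eqref{e.key} and Lemma~\ref{l.path}, there is almost surely a unique pathwise solution $(X,f)$ on $[0,T]$, and $f\in L^2$. As the limit of $X^\alpha$, the process $X$ is adapted to the filtration of $W$. By \eqref{e.weak}, $f$ has a progressive version. Lemmas~\ref{l.Gir}(i) and~\ref{l.single} give $f=F_0(\cdot,X)$. Lemma~\ref{l.Gir}(ii), with $B=F_0$ extended by zero, shows that $X$ has law $\rho^x\QQ_x$. This law is equivalent to $\QQ_x$ because $\rho^x>0$. Lemma~\ref{l.path}(i) gives \eqref{e.rate}. Convergence in total variation follows from \eqref{e.conv} and Scheff\'e's lemma.

Conversely, suppose that a solution has a law $\nu$ equivalent to $\QQ_x$. By martingale representation, $d\nu/d\QQ_x$ is the stochastic exponential of $\int\ip\theta{dW}$, where $\theta$ is a progressive functional of the path and $\int_0^T|\theta|^2<\infty$ almost surely. Let $w$ be the coordinate process and let $e\in D_{A^*}$. By Girsanov's theorem, the semimartingale $\ip{w_t}e-\int_0^t\ip w{A^*e}$ has drift $\ip{\sigma\theta_t}e$ under $\nu$. By \eqref{e.weak} and Lemma~\ref{l.single}, its drift is also $\ip{F_0(t,w_t)}e$. So $F_0(t,w_t)=\sigma\theta_t$ almost everywhere for $dt\otimes\nu$, hence for $dt\otimes\QQ_x$. This gives \eqref{e.FE}. \qed

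\begin{ex}
Let $A$ be the Dirichlet Laplacian on $(0,1)$, $\sigma=I$, $x=0$ and $\phi(t,\xi,s)=-V(\xi)s^3$ with $V\ge0$. The variance of $U_t(\xi)$ is at most $\xi(1-\xi)/2$. So \eqref{e.FE} holds, and Theorem~\ref{t.equiv} applies, as soon as $\int_0^1V(\xi)^2\xi^3(1-\xi)^3d\xi<\infty$.
\end{ex}

\section{Optimal integrability of Girsanov densities}\label{s.dens}

\subsection{The upper bound and proof of Theorem~\ref{t.dens}(i)}
Choose $r_0\ge1$ with $\PP(\sup_t|U^0_t|\le r_0)\ge1/2$, and let $R\ge1+|x|$. Borell's inequality \cite{Bo} states that, for a centered Gaussian measure, the sum of a closed set of measure at least $1/2$ and the Cameron--Martin ball of radius $\lambda$ has measure at least $1-e^{-\lambda^2/2}$. For $\QQ_0$ this ball is $\{K\sigma h:\|h\|_{L^2}\le\lambda\}$. So with probability at least $1-e^{-R^2}$ we can write
\[
U^0=w+K\sigma h,\qquad\sup_t|w_t|\le r_0,\qquad\|h\|_{L^2}\le\sqrt2R.
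\]
We argue pathwise on this event, so $w$ and $h$ need not be adapted. Put
\[
f=F_0(\cdot,X),\qquad z=X-w=e^{tA}x+K(f+\sigma h),\qquad D=-\ip fz.
\]
Let $S=C_1R$, where $C_1=1+2r_0+(1+T)a(2r_0)+\sqrt{2T}\|\sigma\|$.

First we bound the total dissipation. Dissipativity gives $D\ge-a(r_0)|z|$. By Lemma~\ref{l.en},
\[
|z|\le|x|+Ta(r_0)+\sqrt{2T}\|\sigma\|R\le S-2r_0.
\]
In particular, $|X|\le S$ and $\int_0^TD^-\le S^2$. The same lemma gives $2\int_0^TD\le|x|^2+2\int_0^T|\sigma h||z|\le3S^2$. Hence
\begin{equation}\label{e.D}
\int_0^TD^+\le3S^2.
\end{equation}

Next we show that at each time
\begin{equation}\label{e.point}
|f|^2\le64\,\cE_a(S)\,(1+D^+/S^2).
\end{equation}
Put $\varphi(r)=8Sa(r)/r$. If $|f|\le\varphi(2r_0)$, then \eqref{e.point} holds because $a(2r_0)\le S$. Otherwise, since $|f|\le a(S)<\varphi(S)$, there is $r\in(2r_0,S)$ with $|f|=\varphi(r)$. The point $y=w-\frac r2f/|f|$ satisfies $|y|\le r$. So dissipativity gives
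\[
-D+\frac r2|f|=\ip f{X-y}\le a(r)|X-y|\le2Sa(r).
\]
Since $\frac r2|f|=4Sa(r)$, we get $D\ge2Sa(r)$. Therefore
\[
|f|^2=64\,\frac{S^2}{r^2}a(r)\min\{a(r),S\}\,\max\Big\{1,\frac{a(r)}S\Big\}\le64\,\cE_a(S)\Big(1+\frac D{S^2}\Big).
\]

Integrating \eqref{e.point} and using \eqref{e.D}, we obtain $\int_0^T|f|^2\le64(T+3)\cE_a(S)$. Let $M=\int_0^\cdot\ip{\sigma^{-1}f}{dW}$. Since $\exp(M-\frac12\langle M\rangle)$ is a supermartingale, $M_T\le\frac12\langle M\rangle_T+R^2$ with probability at least $1-e^{-R^2}$. By \eqref{e.log} and \eqref{e.scale}, with probability at least $1-2e^{-R^2}$,
\[
\log\rho^x(X)\le R^2+64(T+3)\|\sigma^{-1}\|^2\cE_a(C_1R)\le\cE_a(CR),
\]
where $C=C_1(1+64(T+3)\|\sigma^{-1}\|^2)^{1/2}$. This is \eqref{e.tail}.

The left side of \eqref{e.UI} equals $\EE e^{\zeta^2/2}$ with $\zeta=\cE_a^{-1}(\log\rho^x(X))/C$. By \eqref{e.tail} it is at most $e^{(1+|x|)^2/2}+\int_0^\infty2Re^{-R^2/2}dR$. \qed

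\subsection{Rotating drifts and proof of Theorem~\ref{t.dens}(ii)}
Let $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Define a Lipschitz field on $\R^2$ by
\[
G(y)=q(|y|)Jy-p(|y|)\frac y{|y|},\qquad p(s)=3\min\{(s-1)^+,2\},\quad q(s)=\min\{(s-2)^+,1\}.
\]
At radius $s$, the symmetric part of its derivative in the polar frame is
\[
\begin{pmatrix}-p'&sq'/2\\ sq'/2&-p/s\end{pmatrix}.
\]
The off-diagonal entries vanish outside $[2,3]$, and on $(2,3)$ we have $p'p/s\ge9/2>s^2/4$. So $G$ is dissipative. It vanishes on the unit disc and satisfies $|G(y)|\le3|y|$. For $|y|\ge3$ it equals $Jy-6y/|y|$.

Given $R$, let $r$ attain the maximum in \eqref{e.Ea}. Put
\[
\theta=\min\{1,R/a(r)\},\qquad F(t,y)=\tfrac13a(r)\,G(y/r)\,\mathbf 1_{[1,1+\theta]}(t).
\]
This drift vanishes for $|y|\le r$. For $|y|\ge r$ we have $|F|\le a(r)|y|/r\le a(|y|)$. So $F\in\cF_a$.

Up to time $1$ we have $X=U$. Hence the event $E=\{|X_1|\ge32R\}$ has probability $e^{-C_2R^2}$ with an absolute constant $C_2$. On $[1,1+\theta]$, as long as $|X|>3R$, It\^o's formula gives $d|X|=-(|X|+2a(r))dt+d\beta$ with a Brownian motion $\beta$. Since $a(r)\theta\le R$, on $E$ this yields
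\[
e^{t-1}|X_t|\ge32R-2eR+\int_1^te^{s-1}d\beta_s.
\]
By Doob's inequality, the integral stays above $-R$ with conditional probability at least $1-e^2/R^2$ given $E$. In that case $|X|\ge9R$ on all of $[1,1+\theta]$, so $|F(t,X_t)|\ge3Ra(r)/r$ there. The martingale $M$ in \eqref{e.log} then satisfies
\[
\langle M\rangle_T\ge9\theta R^2a(r)^2/r^2=9\,\cE_a(R).
\]
The supermartingale $\exp(-\frac12M-\frac18\langle M\rangle)$ equals $1$ at time $1$. So $M_T\ge-\frac14\langle M\rangle_T-\cE_a(R)$ with conditional probability at least $1-e^{-R^2/2}$. When both events occur, $\log\rho^0(X)\ge\frac54\cE_a(R)$. This proves the tail bound for large $R$.

Finally, for $y=\exp\cE_a(R)$ we get $\int\rho^0\Psi(\rho^0)d\QQ_0\ge\Psi(y)e^{-C'R^2}=\Psi(y)\Psi_a(y)^{-C'}$. \qed

\subsection{Polynomial growth and proof of Corollary~\ref{c.poly}}
The constant $k$ changes $\cE_a$ only by a bounded factor, so we may compute with $k=1$. The expression in \eqref{e.Ea} equals $R^2r^{2m-2}$ for $r\le R^{1/m}$, and $R^3r^{m-2}$ for $r\ge R^{1/m}$. If $m\le2$, its maximum is $R^{4-2/m}$, attained at $r=R^{1/m}$. If $m\ge2$, its maximum is $R^{m+1}$, attained at $r=R$. In both cases $\cE_a(R)=R^{2/\delta(m)}$. So $\log\Psi_a(y)$ is comparable to $(\log y)^{\delta(m)}$ for large $y$, and the corollary follows from Theorem~\ref{t.dens}. \qed

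\section{Laws with a singular part}\label{s.counter}

In this section $T=1$, $x=0$ and $\sigma=I$. In both constructions $(-A)^{-1/2}$ has finite trace, so Assumption~\ref{A2} holds with $\varepsilon=1/2$. Both use the following criterion.

\begin{lem}\label{l.sing}
Assume \eqref{e.FE}. Let $s_n$ be continuous linear functionals on $H$ and let $c_n>0$. Suppose that:
\begin{enumerate}
\item almost surely, $\max_ts_n(U_t)\le0.99c_n$ for all large $n$;
\item on an event $\Omega'$ of probability at least $1-\kappa$, for infinitely many $n$ there is a pathwise solution $(Y,f)$ on some $[0,\tau_n]\subset[0,1]$ with $f\in L^2$ and $s_n(Y_{\tau_n})\ge c_n$.
\end{enumerate}
Then $\EE\rho^0\le\kappa$, and there is a set $\mathcal N$ as in Theorem~\ref{t.counter}.
\end{lem}

\begin{proof}
Let $\Gamma_k$ be the closed set of $w\in L^2(0,1;H)$ with $s_n(w_t)\le0.99c_n$ for almost all $t$ and all $n\ge k$. The complement $\mathcal N$ of $\bigcup_k\Gamma_k$ is $\QQ_0$-null. By Lemma~\ref{l.path}(i), every solution equals $Y$ on $[0,\tau_n]$, and $X^\alpha\to Y$ uniformly there. So almost surely on $\Omega'$, solutions and pseudo-weak solutions lie in $\mathcal N$. Also, for each $k$, we have $X^\alpha\notin\Gamma_k$ on $\Omega'$ once $\alpha$ is small. By \eqref{e.conv} and Fatou's lemma, $\int_{\Gamma_k}\rho^0d\QQ_0\le\liminf_{\alpha\to0}\PP(X^\alpha\in\Gamma_k)\le\kappa$. Let $k\to\infty$.
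\end{proof}

\subsection{A gradient drift and proof of Theorem~\ref{t.counter}(i)}
Let $(e_n)_{n\ge1}$ be the standard basis. For a large constant $N$ put
\[
\lambda_n=400^n,\qquad Ae_n=-\lambda_ne_n,\qquad s_n(y)=\ip y{e_n},\qquad c_n=Nn\lambda_n^{-1/2}.
\]
Then $c_{n+1}\le c_n/10$. Let $I_n=[t_n,t_{n+1})$, $n\ge0$, be consecutive intervals with $t_0=0$ and $|I_n|=1/(10\lambda_{n+1})$. With $\ell_n=e_n-e_{n+1}$ and $\chi(s)=\min\{(s-1)^+,1\}$, define
\[
F(t,y)=\frac{5c_1}{|I_0|}e_1\quad\text{on }I_0,\qquad F(t,y)=-\frac{c_n}{2|I_n|}\,\chi\Big(\frac{\ip y{\ell_n}}{c_n}\Big)\ell_n\quad\text{on }I_n,\ n\ge1.
\]
Set $F=0$ at all other times. Each $-F(t,\cdot)$ is the Lipschitz gradient of a convex function. For $n\ge1$,
\begin{equation}\label{e.Lp}
\int_{I_n}\sup_y|F(t,y)|^pdt=|I_n|^{1-p/2}(2000N^2n^2)^{p/2},
\end{equation}
which is summable for $p<2$. Solving the equation on $I_0,I_1,\dots$ in turn gives a unique strong solution. It extends to $[0,1]$ because $\sup_y|F(\cdot,y)|$ is integrable.

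Let $\Omega_n=\{\max_t|s_n(U_t)|\le c_n/10\}$. The process $\sqrt{\lambda_n}\,s_n(U_{t/\lambda_n})$ is a standard Ornstein--Uhlenbeck process on $[0,\lambda_n]$. Its maxima over unit intervals have uniformly Gaussian tails. So $\PP(\Omega_n^c)\le C\lambda_ne^{-cN^2n^2}$ with absolute constants $c,C>0$. Fix $N$ so large that this is at most $\kappa2^{-n}$ for all $n$. On $\Omega_n\cap\Omega_{n+1}$ we have $F(t,U_t)=0$ for $t\in I_n$. By \eqref{e.Lp} with $p=2$ and Minkowski's inequality, the integral in \eqref{e.FE} has moments of all orders. Condition (1) of Lemma~\ref{l.sing} holds by the Borel--Cantelli lemma.

Put $Z^n=s_n(X-U)$. We claim that $Z^n_{t_n}\ge4c_n$ for all $n$ on $\Omega'=\bigcap_n\Omega_n$. For $n=1$ this holds because $e^{-0.1}>0.9$. Assume it for $n$, and note that $Z^{n+1}_{t_n}=0$. Throughout $I_n$ we have
\[
Z^n\ge0.9\cdot4c_n-c_n/2,\qquad Z^{n+1}\le c_n/2,\qquad|\ip U{\ell_n}|\le c_n/5.
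\]
So $\ip X{\ell_n}\ge2c_n$, and the factor $\chi$ equals $1$ on $I_n$. Hence $Z^{n+1}_{t_{n+1}}\ge0.45c_n\ge4c_{n+1}$. This proves the claim, and with it condition (2) for $\tau_n=t_n$. \qed

\subsection{A monotone switch}
Without time dependence, the large values in one mode have to trigger those in the next. We use a dissipative field in which a scalar variable switches on a rotation of the plane.

\begin{lem}\label{l.switch}
Let $\epsilon=10^{-4}$ and $\Delta=\epsilon^2/11$. There is a Lipschitz dissipative map $\Phi=(\Phi_1,\Phi_2)$ of $\R\times\R^2$ into itself such that:
\begin{enumerate}
\item[(i)] $\Phi=0$ on $P_0=\{(s,z):s\le0,\ |z|\le3\}\cup\{(s,z):s\le1+\Delta,\ |z|\le\epsilon\}$;
\item[(ii)] $|\Phi_2(s,z)-Jz|\le1/200$ for $1\le s\le1+\Delta$ and $|z|\le3$.
\end{enumerate}
\end{lem}

\begin{proof}
Set $\Phi=0$ on $P_0$. On $P_1=\{1\le s\le1+\Delta,\ 2\epsilon\le|z|\le3\}$ set
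\[
\Phi(s,z)=(-11,q(z)),\qquad q(z)=Jz-\epsilon z-4\epsilon z/|z|.
\]
We claim that for some $\gamma>0$,
\begin{equation}\label{e.coco}
\ip{\Phi(p)-\Phi(p')}{p-p'}\le-\gamma|\Phi(p)-\Phi(p')|^2,\qquad p,p'\in P_0\cup P_1.
\end{equation}
Write $p=(s,z)$ and $p'=(s',z')$. The claim is trivial if both points lie in $P_0$. If both lie in $P_1$, the left side is at most $-\epsilon|z-z'|^2$, and $q$ is Lipschitz on the annulus.

Let $p\in P_1$ and $p'\in P_0$. We have $\ip{q(z)}z\le-4\epsilon|z|$ and $|q(z)|\le\min\{3+7\epsilon,(3+\epsilon)|z|\}$. If $s'\le0$, the left side of \eqref{e.coco} is at most $-11+3(3+7\epsilon)<-1$. Otherwise $|z'|\le\epsilon$, and it is at most
\[
11\Delta-4\epsilon|z|+(3+\epsilon)\epsilon|z|\le\epsilon^2-2(1-\epsilon)\epsilon^2<-\epsilon^2/2.
\]
Since $\Phi$ is bounded on $P_1$, the claim follows.

By \eqref{e.coco}, $I+2\gamma\Phi$ is $1$-Lipschitz on $P_0\cup P_1$. Kirszbraun's theorem extends it to a $1$-Lipschitz map of $\R^3$. As in Minty \cite{Mi}, this gives a Lipschitz dissipative extension of $\Phi$.

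On $P_1$ the error in (ii) is at most $7\epsilon$. Let $1\le s\le1+\Delta$ and $|z|<2\epsilon$, and suppose $u=\Phi_2(s,z)\ne0$. Test dissipativity against $(s,z')$ with $z'=-4\epsilon u/|u|$. This gives $2\epsilon|u|\le|q(z')|\,|z-z'|\le54\epsilon^2$. So the error is at most $29\epsilon<1/200$.
\end{proof}

The rotation is useful because it raises the maxima of an anisotropic Ornstein--Uhlenbeck process. Let $\Lambda=\operatorname{diag}(3,1)$. For $B=-\Lambda$ and $B=J-\Lambda$, the solutions of $BQ+QB^*=-I$ are respectively
\[
Q=\begin{pmatrix}1/6&0\\0&1/2\end{pmatrix}\qquad\text{and}\qquad Q=\frac1{16}\begin{pmatrix}3&-1\\-1&7\end{pmatrix}.
\]
Let $dV=\lambda BV\,dt+\sqrt\lambda\,d\beta$ and $V_0=0$, where $\beta$ is a planar Brownian motion. For every unit vector $e$ and every closed interval $I\subset[0,1]$ of positive length,
\begin{equation}\label{e.max}
\frac{\max_{t\in I}\ip{V_t}e}{\sqrt{\log\lambda}}\to\sqrt{2\ip{Qe}e}\quad\text{in probability as }\lambda\to\infty.
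\end{equation}
Indeed, after a time change and up to an error of order one, $\ip Ve$ is a stationary Gaussian process on an interval of length $\lambda|I|$. Its covariance is $\ip{Qe}e-|t|/2+o(t)$ near zero and decays exponentially. So \eqref{e.max} is the first-order form of the classical limit theorem for such maxima \cite[Theorem~12.3.5]{LLR}. For the first coordinate, the limit is $\sqrt{1/3}<0.58$ without rotation and $\sqrt{3/8}>0.61$ with it. In both cases $\max_{[0,1]}|V|\le2\sqrt{\log\lambda}$ with probability tending to one.

\subsection{An autonomous drift and proof of Theorem~\ref{t.counter}(ii)}\

\emph{Step 1: the building blocks.} Write $H=\bigoplus_{n\ge0}\R^2$ and $y=(y_n)$. Let $s_n(y)$ be the first coordinate of $y_n$, and let $(Ay)_n=-\lambda_n\Lambda y_n$. Take $\lambda_0=1$, and choose $c_0>0$ with $\PP(\max_ts_0(U_t)>c_0)>1-\kappa/2$. For $n\ge1$ we shall choose $\lambda_n\ge4^n$ and $\eta_n>0$. Put
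\[
M_n=\sqrt{\log\lambda_n},\qquad m_n=M_n/\sqrt{\lambda_n},\qquad c_n=0.59\,m_n,
\]
\[
L_ny=\Big(\frac{s_{n-1}(y)}{\eta_n},\frac{y_n}{m_n}\Big),\qquad F^n(y)=M_n^2\,L_n^*\,\Phi\Big(L_ny-\Big(\frac{c_{n-1}}{\eta_n},0\Big)\Big).
\]
Each $F^n$ is Lipschitz and dissipative, and involves only the blocks $n-1$ and $n$. By Lemma~\ref{l.switch}(i),
\begin{equation}\label{e.off}
F^n(y)=0\qquad\text{if }s_{n-1}(y)\le c_{n-1}\text{ and }|y_n|\le3m_n.
\end{equation}
Let $X^{(n)}$ be the solution with drift $F^1+\dots+F^n$, and $X^{(0)}=U$. Its blocks $0,\dots,n$ do not depend on the later parameters, and its other blocks are those of $U$. For $n\ge1$ let
\[
\Omega_n=\{s_n(U_t)\le0.99c_n\text{ and }|(U_t)_n|\le3m_n\text{ for all }t\le1\}.
\]
We choose the parameters inductively so that
\begin{equation}\label{e.ind}
\PP(\Omega_n^c)\le\kappa2^{-n-1},\qquad\PP\Big(\max_ts_n(X^{(n)}_t)>c_n\Big)>1-\kappa/2.
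\end{equation}
Since $0.99\cdot0.59>0.58$, the first inequality holds for all large $\lambda_n$ by \eqref{e.max}.

\emph{Step 2: the previous block visits the switching window.} Assume the second inequality for $n-1$. Fix $\eta=\eta_n$ so small that
\[
\xi_t:=\big(s_{n-1}(X^{(n-1)}_t)-c_{n-1}\big)/\eta
\]
satisfies $\PP(\max\xi>2)>1-\kappa/2$. For $I=[t_1,t_2]\subset[0,1]$ with rational $t_1<t_2$, let
\[
E_I=\{\xi\le1+\Delta/2\text{ on }[0,t_2],\ \xi\ge1+\Delta/4\text{ on }I\}.
\]
These events cover $\{\max\xi>2\}$: since $\xi_0<0$, we can take $I$ just before $\xi$ first reaches $1+\Delta/2$. So some finite union of them has probability greater than $1-\kappa/2$. They do not depend on $\lambda=\lambda_n$. It is therefore enough to show that, for each $I$,
\begin{equation}\label{e.goal}
\PP\Big(E_I\cap\Big\{\max_ts_n(X^{(n)}_t)\le c_n\Big\}\Big)\to0\qquad\text{as }\lambda\to\infty.
\end{equation}

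\emph{Step 3: the new block hardly disturbs the previous ones.} Write $M=M_n$, and define $\hat\xi$ like $\xi$ with $X^{(n)}$ in place of $X^{(n-1)}$. The process $Y=\sqrt\lambda\,(X^{(n)})_n$ solves
\[
dY=\lambda\big(-\Lambda Y+M\Phi_2(\hat\xi,Y/M)\big)dt+\sqrt\lambda\,d\beta,\qquad Y_0=0.
\]
Let $\vartheta=\inf\{t:\hat\xi_t\ge1+\Delta\}\wedge1$. Up to time $\vartheta$, the Lipschitz map $\Phi(\hat\xi,\cdot)$ vanishes on the disc of radius $\epsilon$. Hence
\[
\ip{\Phi_2(\hat\xi,Y/M)}Y\le0,\qquad|\Phi_1(\hat\xi,Y/M)|\le C|Y/M|^4,
\]
where $C$ depends only on $\Phi$. By It\^o's formula, the drift of $|Y|^4$ up to time $\vartheta$ is at most $\lambda(8|Y|^2-4|Y|^4)\le\lambda(8-2|Y|^4)$. Stopping $e^{2\lambda t}|Y_t|^4$ at $\vartheta$ gives
\begin{equation}\label{e.four}
\EE\big[|Y_t|^4;\ t\le\vartheta\big]\le4.
\end{equation}
The blocks $0,\dots,n-1$ of $X^{(n)}$ and of $X^{(n-1)}$ solve the same dissipative equation, except for an additional force of size $M^2|\Phi_1|/\eta$ in the former. By Lemma~\ref{l.en} and \eqref{e.four},
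\[
\EE\sup_{t\le\vartheta}|\hat\xi_t-\xi_t|\le\frac{M^2}{\eta^2}\,\EE\int_0^\vartheta|\Phi_1(\hat\xi,Y/M)|\,dt\le\frac{4C}{\eta^2M^2}\to0.
\]
So on $E_I$, outside an event of probability $o(1)$, we have $\vartheta\ge t_2$ and $1\le\hat\xi\le1+\Delta$ on $I$.

\emph{Step 4: the new block crosses its threshold.} Let $V$ be the process in \eqref{e.max} with $B=J-\Lambda$ and the same $\beta$. By \eqref{e.max} and \eqref{e.four}, after discarding another event of probability $o(1)$ we have on $E_I$
\[
\max_I|V|\le2M,\qquad\max_IV^1\ge0.61M,\qquad|Y_{t_1}-V_{t_1}|\le M/200.
\]
Here the superscript denotes the first coordinate. We have $\|e^{t(J-\Lambda)}\|\le e^{-t}$. So Lemma~\ref{l.switch}(ii) and variation of constants give $|Y-V|\le M/100$ on $I$, as long as $|Y|\le3M$. Hence $|Y|$ does not reach $3M$ on $I$, and $\max_IY^1\ge0.6M$. This means that $\max_Is_n(X^{(n)})\ge0.6m_n>c_n$. We have proved \eqref{e.goal}, which completes the induction.

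\emph{Step 5: the drift.} The sum $\sum_nF^n$ is dissipative on the set where only finitely many terms are nonzero. Let $F$ be a maximal dissipative extension of it. By Minty's theorem \cite{Mi}, $F$ is $m$-dissipative.

By \eqref{e.ind}, almost surely $\Omega_n$ occurs for all large $n$. This gives condition (1) of Lemma~\ref{l.sing}. By \eqref{e.off}, it also shows that all but finitely many of the continuous processes $F^n(U)$ vanish identically. Hence $\sup_t|F_0(U_t)|\le\sup_t|\sum_nF^n(U_t)|<\infty$, and \eqref{e.FE} holds.

Let $\tau_n$ be the first time at which $s_n(X^{(n)})=c_n$. Let $\Omega'$ be the event that all the $\Omega_k$ occur and $\tau_n\le1$ for infinitely many $n$. By \eqref{e.ind} and Fatou's lemma, $\PP(\Omega')\ge1-\kappa$. On $\Omega'$, \eqref{e.off} gives $F^k(X^{(n)}_t)=0$ for all $k>n$ and $t\le\tau_n\wedge1$. So up to that time $X^{(n)}$ is a pathwise solution for $F$, with a bounded drift. This is condition (2), and Lemma~\ref{l.sing} completes the proof. \qed

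\end{document}
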